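# Competition Complexity of Submodular Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the competition complexity of combinatorial auctions with submodular buyers. A seller with $m$ items faces $k$ independent copies of a sequence of buyers and aims for a $1-\epsilon$ fraction of the expected optimal welfare of one copy. Brustle et al. showed that $O(\log\frac1\epsilon)$ copies suffice for dynamic prices and $O(\frac1\epsilon)$ for static prices. They asked whether either bound can be improved exponentially, as both can for one item.

We answer both questions. For online algorithms, the competition complexity is $\Theta(\log\min\{m,\frac1\epsilon\}+\log\log\frac1\epsilon)$. Thus convergence becomes doubly exponential after $\Theta(\log m)$ copies, and no earlier. For static item prices, it is $\Theta(\frac1\epsilon)$. Both lower bounds hold for coverage valuations. For gross substitutes, in contrast, static prices need only $\Theta(\log\frac1\epsilon)$ copies, although convergence that is doubly exponential independently of $m$ remains impossible.

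## 1 Introduction

In the classical prophet inequality, one item is offered to buyers who arrive one at a time, with independent values from known distributions. An online seller can secure half of the expected maximum value, and no more in general [KS77]. The same factor is attainable with many items and submodular or XOS buyers, using fixed item prices [FGL15].

*Competition complexity* asks how much additional demand removes this loss. The seller meets $k$ independent copies of the buyers, one block after another, while the prophet meets only one. For a single item, $\Theta(\log\log\frac1\epsilon)$ blocks are needed to obtain a $1-\epsilon$ fraction of the prophet's value. With a single fixed price, the answer is $\Theta(\log\frac1\epsilon)$ [BCDV24, BCD+24].

For submodular and XOS auctions, Brustle et al. [BCD+24] proved bounds that are exponentially weaker: $O(\log\frac1\epsilon)$ when prices may change between blocks, and $O(\frac1\epsilon)$ when they may not. They left open whether dynamic prices converge doubly exponentially, whether static prices converge exponentially, and whether the two can be formally separated.

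Consider a dealer who owns a fixed collection and meets a statistically identical stream of customers every week. The first question asks how long she must stay open to match a one-time auction among a week's customers. The second asks how much longer she needs if she never changes her price tags.

We settle these questions. Our starting point is the work of Azar and Biran [AB26] on single-choice cost minimization. They choose thresholds through their failure probabilities and show that, *conditioned on stopping*, the algorithm is at least as good as the prophet. The whole error then lies in one rare event. We apply this idea to all items of an auction at once, and we show where it must break down.

### 1.1 Our results

Table 1 summarizes the bounds. The earlier lower bounds in it are the single-item ones.

| Valuations | Mechanism | Known [BCDV24, BCD+24] | This paper |
|---|---|---|---|
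| Submodular, XOS | Online, $m$ items | $\Omega(\log\log\frac1\epsilon)$, $O(\log\frac1\epsilon)$ | $\Theta(\log\min\{m,\frac1\epsilon\}+\log\log\frac1\epsilon)$ |
| Submodular, XOS | Static prices | $\Omega(\log\frac1\epsilon)$, $O(\frac1\epsilon)$ | $\Theta(\frac1\epsilon)$ |
| Gross substitutes | Static prices | $\Omega(\log\frac1\epsilon)$, $O(\frac1\epsilon)$ | $\Theta(\log\frac1\epsilon)$ |
| Gross substitutes | Online | $\Omega(\log\log\frac1\epsilon)$, $O(\log\frac1\epsilon)$ | $\Omega\Big(\sqrt{\log\frac1\epsilon\,/\log\log\frac1\epsilon}\Big)$ |

**Table 1.** The $(1-\epsilon)$-competition complexity. Except in the first row, the number of items is unrestricted.

- **Online algorithms.** For XOS buyers, $\log\log\frac1\epsilon+O(\log m)$ blocks suffice. Two coverage buyers already require $\Omega(\log\min\{m,\frac1\epsilon\})$ blocks. Hence, for unrestricted $m$, the dynamic prices of [BCD+24] are asymptotically optimal among all online algorithms.
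- **Static prices.** Three coverage buyers require $\Omega(\frac1\epsilon)$ blocks, for all prices and all tie-breaking rules. This separates static from dynamic prices exponentially.
- **Gross substitutes.** Static prices need only $2\lceil\log\frac1\epsilon\rceil$ blocks. On the other hand, matroid rank valuations already rule out an $O(\log\log\frac1\epsilon)$ bound for any online algorithm.

Our upper bounds are information-theoretic, and the algorithm behind the first is not an item-pricing mechanism. The last row of the table is the only one that we do not prove tight.

### 1.2 Techniques

**Online algorithms.** We split the prophet's welfare among the items and give each item a sequence of quantile thresholds, as in [AB26]. The new difficulty is that an item can stay unsold because its buyers took other items. We therefore lower the thresholds only after a block in which *the prophet* missed a threshold. Every other block halves the number of unsold items. The two kinds of blocks are counted separately, so $\log m$ and $\log\log\frac1\epsilon$ add rather than multiply.

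For the lower bound, items are binary matrices. One buyer cares about a random row and the other about a random column. The prophet splits the items according to the entry where these lines cross, and an online algorithm cannot anticipate that entry.

**Static prices.** For gross substitutes, we set the prices so that every item with a positive price stays unsold with probability exactly $\epsilon$. Substitutability makes the survival probability submultiplicative in the number of blocks. An item that survives all blocks with probability $\epsilon$ must therefore often survive the first two, which gives the buyers enough utility.

For the lower bound, we build a coverage buyer who buys in bulk in the first block or not at all. Static prices then face the dilemma of the adversarial-order lower bounds of [BCD+24, AB26], in which safe options all precede risky ones.

### 1.3 Related work

**Competition complexity.** The single-item bounds are due to [BCDV24] for i.i.d. values and to [BCD+24] for independent values. Doubly exponential quantile schedules appear in [BCD+24, EG24a], and [AB26] derives its conditional guarantee from the former. Other work treats correlated values [EG24a], random order [EG24b], and multiple selections with one threshold [CPV26]. To our knowledge, the bounds of [BCD+24] are the best published ones for submodular auctions.

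**Combinatorial prophet inequalities.** We use the revenue and utility decomposition of [FGL15] and the standard device of resampling the other buyers [FGL15, EFGT20]. Fixed-point arguments for item prices appear in [CCF+22]. A different augmentation, in which the supply of each item grows, is studied in [CDHW25, Hua26].

Esfandiari and Hajiaghayi [EH26] prove that $1-1/e$ is optimal for XOS buyers in random order without augmentation. A construction in [Sub26] lets the prophet coordinate XOS buyers through their joint type. Our matrix instance uses this kind of coordination, but must be submodular and must remain hard for many blocks. Lemma 4.2 is the usual probabilistic construction of a sampler or extractor [Zuc97].

### 1.4 Organization

Section 2 defines the model. Section 3 presents the online algorithm and Section 4 its matching lower bound. Sections 5 and 6 give the upper and lower bounds for static prices. Two proofs are deferred to the appendices.

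## 2 Preliminaries

Logarithms are base $2$, and $\epsilon\in(0,\frac12]$. Asymptotic statements refer to sufficiently small $\epsilon$.

**Auctions.** There are $m$ items and $n$ buyers. Buyer $i$ independently draws a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$, with $v_i(\emptyset)=0$, from a known distribution. The maximum welfare of an allocation is $OPT$, and we assume $\mathbb E[OPT]<\infty$.

**Valuations.** A *clause* of $v$ is a nonnegative additive function $a$ with $a(S)\le v(S)$ for all $S$. A valuation is:

- *XOS* if every $S$ has a clause with $a(S)=v(S)$;
- *submodular* if its marginal values do not increase as the set grows;
- a *coverage* valuation if items are subsets of a weighted ground set and $v(S)$ is the weight of their union;
- *gross substitutes* if, whenever some prices rise, each optimal bundle can be replaced by a new optimal bundle that keeps its items of unchanged price [KC82].

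Coverage and gross substitutes valuations are submodular, and submodular valuations are XOS [LLN06]. Matroid rank functions are gross substitutes [PL17].

**Item contributions.** For each profile of XOS valuations, fix measurably an optimal partition $O_1,\dots,O_n$ of all the items and clauses $a_i$ with $a_i(O_i)=v_i(O_i)$. Set $W_j=a_i(j)$ for $j\in O_i$, so that $\sum_jW_j=OPT$. For $q\in(0,1)$, let $Q_j(q)=\min\{x:\Pr[W_j\le x]\ge q\}$. Then
$$
\Pr[W_j<Q_j(q)]\le q,\qquad\text{and}\qquad Q_j(q)<x\ \Rightarrow\ \Pr[W_j<x]\ge q. \tag{2.1}
$$

A *simulated pair* for an arriving buyer $i$ is the pair $(O_i,a_i)$ computed from her valuation and fresh samples for the other $n-1$ buyers. It has the same law as in the original instance and is independent of all earlier arrivals.

**Competition complexity.** The algorithm sees $k$ *blocks*. Each contains independent copies of buyers $1,\dots,n$, in this order. The items are not copied. Each arriving buyer irrevocably receives a set of unsold items, and $ALG$ is the resulting welfare. The competition complexity of a class of mechanisms is the least $k$ for which every instance admits a mechanism with $\mathbb E[ALG]\ge(1-\epsilon)\mathbb E[OPT]$.

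**Static prices.** The seller fixes $p\in\mathbb R_{\ge0}^m$ in advance. Each buyer takes a set $S$ of unsold items maximizing $v(S)-p(S)$. As for one item, atoms make it necessary to randomize among optimal bundles. This randomization may depend on the buyer's index, her valuation and the unsold set, but not on the block.

We use two results of [BCD+24]. For XOS buyers, prices that change only between blocks need $O(\log\frac1\epsilon)$ blocks, and static prices need $O(\frac1\epsilon)$. We also use the $\Omega(\log\log\frac1\epsilon)$ lower bound for one item [BCDV24].

## 3 Algorithm for XOS buyers

Set
$$
K=\lceil3\ln(4m^2)\rceil,\qquad H=\lfloor\log m\rfloor+1,\qquad L=\Big\lceil\log\log\tfrac1\epsilon\Big\rceil .
$$

**Theorem 3.1.** *For XOS buyers, there is an online algorithm with $\mathbb E[ALG]\ge(1-\epsilon)\mathbb E[OPT]$ that uses at most $K+H+L=\log\log\frac1\epsilon+O(\log 2m)$ blocks.*

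For $\ell\ge0$, let $q_\ell=2^{-2^\ell}/m^2$. Thus $q_{\ell+1}=m^2q_\ell^2$ and $q_L\le\epsilon$. Let $g_j(w)$ equal $1$ above $Q_j(2/3)$ and $0$ below it. Choose its value at $Q_j(2/3)$ in $[0,1]$ so that $\mathbb E[g_j(W_j)]=1/3$.

> **Algorithm 1.**
>
> 1. *First phase ($K$ blocks).* For each arriving buyer $i$, draw a simulated pair $(O_i,a_i)$. She requests each $j\in O_i$ with probability $g_j(a_i(j))$ and receives the requested items that are unsold.
> 2. *Second phase.* Set the *level* $\ell$ to $0$. While $\ell<L$ and some item is unsold, process one block as follows.
>    - Give each buyer a largest set $S$ of unsold items for which she has a clause $a$ with $a(j)\ge Q_j(q_\ell)$ for all $j\in S$.
>    - At the end of the block, compute the contributions $W_j$ of its profile. The block is *good* if $W_j\ge Q_j(q_\ell)$ for all $j$. Otherwise it is *bad*, and $\ell$ increases by one.

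Every sale uses a clause $a$ of the buyer. When $j$ is sold, we credit it with $A_j=a(j)$. The welfare is at least the sum of the credits.

**Claim 3.2.** *In a good block, at least half of the unsold items are sold. Consequently, the second phase uses at most $H+L$ blocks.*

*Proof.* Let $U$ be the set still unsold after the block. Buyer $i$ could have received $O_i\cap U$, using the clause $a_i$. She therefore received at least $|O_i\cap U|$ items. Summing over $i$, at least $|U|$ items were sold. Nothing remains after $H$ good blocks, and the phase ends after $L$ bad ones. ∎

**Claim 3.3.** *For every item $j$ and $0\le\ell\le L$, the probability that level $\ell$ is reached while $j$ is unsold is at most $q_\ell/2$.*

*Proof.* In the first phase, different arrivals request $j$ independently. Their request probabilities sum to $\mathbb E[g_j(W_j)]=1/3$ in each block. So $j$ survives this phase with probability at most $e^{-K/3}\le q_0/2$.

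Now condition on any history that reaches level $\ell<L$ with $j$ unsold. By Claim 3.2, item $j$ can reach level $\ell+1$ only if one of the next $H$ blocks is bad for level $\ell$. By (2.1), a fresh block is bad with probability at most $mq_\ell$. Since $H\le m$, induction bounds the probability for level $\ell+1$ by
$$
\frac{q_\ell}{2}\cdot m^2q_\ell=\frac{q_{\ell+1}}2. \qquad∎
$$

The next lemma is the item-by-item counterpart of the conditional guarantee in [AB26].

**Lemma 3.4.** *Let $S_j$ be the event that $j$ is sold. Then*
$$
\Pr[S_j]\ge1-\epsilon\qquad\text{and}\qquad \Pr[A_j\ge x\mid S_j]\ge\Pr[W_j\ge x]\quad\text{for all }x.
$$

*Proof.* Claim 3.3 with $\ell=L$ gives $\Pr[S_j]\ge1-\epsilon\ge1/2$.

Suppose first that $x>Q_j(2/3)$. In the first phase, a copy of buyer $i$ requests $j$ with credit at least $x$ with probability $\Pr[j\in O_i,\,W_j\ge x]$. If she is in block $b$, then independently no earlier buyer has requested $j$ with probability at least $(2/3)^b$. Summing over the first two blocks,
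$$
\Pr[S_j,\,A_j\ge x]\ge\Big(\frac23+\frac49\Big)\Pr[W_j\ge x]\ge\Pr[W_j\ge x].
$$
Conditioning on $S_j$ only increases the left side.

Now suppose that $x\le Q_j(2/3)$. A credit below $x$ cannot arise in the first phase. Let $\ell$ be the first level with $Q_j(q_\ell)<x$. If there is none, such a credit never arises. Otherwise, it requires reaching level $\ell$ with $j$ unsold. By Claim 3.3 and (2.1),
$$
\Pr[S_j,\,A_j<x]\le\frac{q_\ell}2\le\frac12\Pr[W_j<x].
$$
Dividing by $\Pr[S_j]\ge1/2$ completes the proof. ∎

*Proof of Theorem 3.1.* Claim 3.2 bounds the number of blocks. Integrating the tails in Lemma 3.4 gives $\mathbb E[A_j\mid S_j]\ge\mathbb E[W_j]$. Hence
$$
\mathbb E[ALG]\ge\sum_j\Pr[S_j]\,\mathbb E[A_j\mid S_j]\ge(1-\epsilon)\,\mathbb E[OPT]. \qquad∎
$$

## 4 Lower bounds for online algorithms

We now show that the $\log m$ term is necessary until it reaches $\log\frac1\epsilon$.

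**Theorem 4.1.** *For every $k\ge1$, there is an instance with two coverage buyers and $2^{256k}$ items on which every online algorithm with $k$ blocks has*
$$
\mathbb E[ALG]\le(1-2^{-146k})\,\mathbb E[OPT].
$$
*Consequently, the competition complexity for submodular buyers, and for XOS buyers, with $m$ items is*
$$
\Theta\Big(\log\min\Big\{m,\frac1\epsilon\Big\}+\log\log\frac1\epsilon\Big).
$$

For the construction, let $N=128k$ and $m=4^N$. Each item $x$ is labeled by a matrix in $\{0,1\}^{N\times N}$. A *line* $\lambda$ is a row or a column, and $x_\lambda\in\{0,1\}^N$ is the restriction of the label to that line. Write $\bar z$ for the bitwise complement of $z$.

A *half-set* is a subset of $\{0,1\}^N$ that contains exactly one string from each pair $\{z,\bar z\}$. A set $R$ of items is *lopsided* for $\lambda$ if, for some half-set $F$, more than $\frac78|R|$ of its items have $x_\lambda\in F$.

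**Lemma 4.2.** *The labels can be chosen so that every set $R$ with $|R|>4e^{-N/16}m$ is lopsided for fewer than $N/2$ rows and for fewer than $N/2$ columns.*

*Proof.* A *test* consists of $N/2$ rows, or of $N/2$ columns, together with a half-set $F_\lambda$ for each chosen line. An item *passes* if $x_\lambda\in F_\lambda$ for at least three quarters of these lines.

Choose the labels independently and uniformly. The lines of a test are disjoint. By Hoeffding's inequality, an item therefore passes with probability at most $\pi=e^{-N/16}$. By the Chernoff bound, more than $2\pi m$ items pass with probability at most $e^{-\pi m/3}$. The number of tests is at most
$$
2\cdot2^N\cdot\big(2^{2^{N-1}}\big)^{N/2}\le e^{N2^N},
$$
and $\pi m/3>N2^N$ for $N\ge128$. So there is a labeling in which at most $2\pi m$ items pass each test.

Suppose that $R$ is lopsided for $N/2$ rows or for $N/2$ columns, and form the test from the witnessing half-sets. On average, an item of $R$ misses less than $1/8$ of them. By Markov's inequality, more than half of $R$ passes. Thus $|R|<4\pi m$. ∎

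*Proof of Theorem 4.1.* Fix the labels given by Lemma 4.2.

**The instance.** Two items $x,y$ *conflict* on $\lambda$ if $x_\lambda=\overline{y_\lambda}$. Let $e_\lambda(S)$ count the conflicting pairs inside $S$, and define
$$
v_\lambda(S)=|S|-\frac{e_\lambda(S)}m .
$$
This is a coverage valuation. Each conflicting pair is an element of weight $1/m$, covered by either of its items. An item in $d$ such pairs also covers a private element of weight $1-d/m$.

Buyer 1 has valuation $v_\lambda$ for a uniformly random row, and buyer 2 for a uniformly random column.

**The offline optimum.** Given row $s$ and column $t$, give buyer 1 the items with $x_{s,t}=1$ and buyer 2 the rest. Items that agree in entry $(s,t)$ conflict on neither line. Hence $OPT=m$.

**The online loss.** The loss $m-ALG$ is the number of unsold items plus the *penalties* $e_\lambda(S)/m$ of the allocated bundles. For $0\le r\le2k$, let $E_r$ be the event that, after $r$ arrivals, at least one of the following holds:

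- at least $16^{-r}m$ items are unsold;
- the total penalty is at least $2^{-144k}m$.

The event $E_0$ always holds. We show that $E_r$ has probability at least $1/2$ given any history in $E_{r-1}$.

This is immediate if the penalty is already large. Otherwise, the unsold set $R$ satisfies
$$
|R|\ge16^{-(r-1)}m\ge2^{-8k}m>4e^{-N/16}m.
$$
By Lemma 4.2, with probability at least $1/2$ the set $R$ is not lopsided for the next buyer's line $\lambda$. Assume so. For a set $T$, write $T_z=\{x\in T:x_\lambda=z\}$. Taking the half-set that contains the larger side of each pair gives
$$
\sum_{\{z,\bar z\}}\min\{|R_z|,|R_{\bar z}|\}\ge\frac{|R|}8 .
$$

Let $S\subseteq R$ be the bundle the buyer receives. If $|R\setminus S|\ge|R|/16$, then $E_r$ holds. Otherwise, since removing one item lowers the sum by at most one,
$$
\sum_{\{z,\bar z\}}\min\{|S_z|,|S_{\bar z}|\}\ge\frac{|R|}{16}\ge2^{-8k}m .
$$
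There are fewer than $2^N$ pairs. By Cauchy–Schwarz, the penalty is
$$
\frac1m\sum_{\{z,\bar z\}}|S_z|\,|S_{\bar z}|\ \ge\ \frac{(2^{-8k}m)^2}{m\,2^N}=2^{-144k}m,
$$
so $E_r$ holds in this case too.

It follows that $\Pr[E_{2k}]\ge4^{-k}$. On $E_{2k}$ the loss is at least $2^{-144k}m$, which proves the first statement.

For the second statement, add worthless items to handle any larger $m$. Then $k\le\frac1{256}\log\min\{m,\frac1\epsilon\}$ blocks do not suffice. Together with the single-item bound, this gives the lower bound. The upper bound is the better of Theorem 3.1 and the $O(\log\frac1\epsilon)$ bound of [BCD+24]. ∎

The valuations above are not gross substitutes. However, restricting to that class does not restore doubly exponential convergence.

**Theorem 4.3.** *For matroid rank valuations, and hence for gross substitutes, the competition complexity of online algorithms is*
$$
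\Omega\Big(\sqrt{\log\tfrac1\epsilon\,\big/\log\log\tfrac1\epsilon}\Big).
$$

*Proof.* See Appendix A. ∎

## 5 Static prices: algorithm for gross substitutes

**Theorem 5.1.** *For gross substitutes buyers, static prices achieve $\mathbb E[ALG]\ge(1-\epsilon)\mathbb E[OPT]$ with $k=2\lceil\log\frac1\epsilon\rceil$ blocks. Moreover, $\Omega(\log\frac1\epsilon)$ blocks are necessary.*

A *choice function* $C$ assigns to each set $R$ of items a subset $C(R)$. It is *substitutable* if $C(R)\cap R'\subseteq C(R')$ whenever $R'\subseteq R$. For given prices and tie-breaking, let $s_j(b)$ be the probability that $j$ is unsold after $b$ blocks.

The mechanism posts the prices provided by the following lemma. As with a single quantile threshold, they are specified by their failure probabilities.

**Lemma 5.2.** *There are prices $p$ and, for each buyer $i$, a random choice function $C_i$ jointly distributed with $v_i$, such that:*

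1. *almost surely, $C_i$ is substitutable, and $C_i(R)$ maximizes $v_i(S)-p(S)$ over $S\subseteq R$ for every $R$;*
2. *if each arrival uses an independent copy of $(v_i,C_i)$, then $s_j(k)\ge\epsilon$ for all $j$, with equality whenever $p_j>0$.*

*Proof.* See Appendix B. ∎

**Claim 5.3.** *Under these prices, $s_j(a+b)\le s_j(a)\,s_j(b)$ for all $a,b\ge1$.*

*Proof.* Let $R'\subseteq R$. An item of $R'$ that is not chosen from $R'$ is not chosen from $R$ either. So $R'\setminus C(R')\subseteq R\setminus C(R)$. By induction, for a fixed sequence of arrivals, the final unsold set is monotone in the initial one.

Condition on the first $a$ blocks, and suppose that they leave $j$ unsold. Item $j$ survives the next $b$ blocks only if it would survive them with all items initially available. This has probability $s_j(b)$, since the blocks are independent and identically distributed. ∎

The next claim is the argument of [FGL15], applied block by block.

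**Claim 5.4.**
$$
\mathbb E[ALG]\ge\sum_j\Big(p_j\big(1-s_j(k)\big)+\mathbb E\big[(W_j-p_j)^+\big]\sum_{b=1}^ks_j(b)\Big).
$$

*Proof.* Welfare equals revenue plus utility, and the first term is the expected revenue.

Consider buyer $i$ in block $b$, who faces the unsold set $R$. For the analysis, draw a simulated pair $(O_i,a_i)$ for her. She could buy $\{j\in O_i\cap R:a_i(j)\ge p_j\}$. Her utility is therefore at least $\sum_{j\in O_i\cap R}(a_i(j)-p_j)^+$.

The set $R$ is independent of the simulated pair, and $\Pr[j\in R]\ge s_j(b)$. Her expected utility is thus at least
$$
\sum_js_j(b)\,\mathbb E\big[(W_j-p_j)^+\,\mathbf 1_{\{j\in O_i\}}\big].
$$
Summing over $i$ and $b$ proves the claim. ∎

*Proof of Theorem 5.1.* By Lemma 5.2 and Claim 5.3, $\epsilon\le s_j(k)\le s_j(2)^{k/2}$. Hence
$$
s_j(1)\ge s_j(2)\ge\epsilon^{2/k}\ge\frac12,
$$
and so $\sum_bs_j(b)\ge1$. Lemma 5.2 also gives $p_j(1-s_j(k))=(1-\epsilon)p_j$. By Claim 5.4,
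$$
\mathbb E[ALG]\ge\sum_j\Big((1-\epsilon)p_j+\mathbb E[(W_j-p_j)^+]\Big)\ge(1-\epsilon)\sum_j\mathbb E[W_j]=(1-\epsilon)\,\mathbb E[OPT].
$$

The lower bound holds for one item and is due to [BCD+24]. We include a short proof under our tie-breaking convention.

Let $\sigma=3^{-k}/k$. Buyer 1 has value $1$. Buyer 2 has value $4$ with probability $\sigma/4$ and value $0$ otherwise. Thus $\mathbb E[OPT]=1+3\sigma/4$. If each copy of buyer 1 declines with probability $u$, then
$$
\mathbb E[ALG]\le1-u^k+\sigma\sum_{b=1}^ku^b .
$$
This is at most $1$ when $u\ge1/3$, and at most $1+\sigma/2$ otherwise. The relative loss is at least $\sigma/5$, so $k=\Omega(\log\frac1\epsilon)$. ∎

## 6 Static prices: lower bound for submodular buyers

Substitutability was used in Section 5 to show that an item never becomes harder to sell as other items disappear. For coverage valuations, the opposite can happen.

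**Theorem 6.1.** *For every $k\ge1$, there is an instance with three coverage buyers such that, for all static prices and every tie-breaking rule, even one that depends on the history,*
$$
\mathbb E[ALG]\le\Big(1-\frac1{200k}\Big)\mathbb E[OPT].
$$
*Consequently, the competition complexity of static prices is $\Theta(\frac1\epsilon)$ for submodular buyers and for XOS buyers.*

**The instance.** Set $\alpha=1/(100k)$. We take $m$ large in terms of $k$, and in particular $m\ge\alpha^{-3}$. All $o(\cdot)$ terms refer to $m\to\infty$ and are uniform over prices and tie-breaking rules.

1. Buyer 1 is additive. She *marks* each item independently with probability $\alpha$. Marked items are worth $1$ to her, and the others are worth $1-\alpha^3$.
2. Buyer 2 draws a set $D$ that contains each item independently with probability $\alpha^3$. Her valuation is
$$
v(S)=\begin{cases}|S|, & S\cap D=\emptyset,\\[1mm] 1+\alpha+\big(1-\frac1m\big)|S\setminus D|, & S\cap D\ne\emptyset.\end{cases}
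$$
3. Buyer 3 is additive. With probability $\alpha^3$ she is *active* and values every item at $\alpha^{-2}$. Otherwise her valuation is zero.

Additive valuations are coverage valuations, and so is that of buyer 2. Each $j\notin D$ covers a private element of weight $1-1/m$ and another element of weight $1/m$. Every item of $D$ covers all elements of the second kind, together with one more element of weight $1+\alpha-|[m]\setminus D|/m$.

The prophet can give everything to buyer 3 when she is active, and to buyer 1 otherwise. Therefore
$$
\mathbb E[OPT]\ge\alpha m+(1-\alpha^3)^2m\ge(1+\alpha-2\alpha^3)m. \tag{6.1}
$$

To compete, the seller must keep many items available for buyer 3 and still sell them eventually. The next lemma shows that she cannot do both.

Call the execution in which buyer 3 is never active the *quiet run*. Let $R_b$ be its unsold set after block $b$.

**Lemma 6.2.** *With probability $1-o(1)$, we have $|R_k|\ge0.9\,|R_1|-3\alpha m-k$.*

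*Proof.* We may assume $k\ge2$. Write $\delta_j=1-p_j$. The first buyer takes every item with $\delta_j>\alpha^3$. From then on, all unsold items have $\delta_j\le\alpha^3$. In particular, their prices are positive, so buyer 3 buys nothing in the quiet run.

Define
$$
G(R)=\sum_{j\in R}\min\{\delta_j^+,1/m\}.
$$

**The choice of buyer 2.** Suppose that she faces the unsold set $R$. She never takes two items of $D$, since the second adds no value. Her best utility without an item of $D$ is
$$
U_0=\sum_{j\in R\setminus D}\delta_j^+ .
$$
If $R\cap D\ne\emptyset$ and $d$ is its lowest-priced item, her best utility with an item of $D$ is
$$
U_1=\alpha+\delta_d+\sum_{j\in R\setminus D}(\delta_j-1/m)^+ .
$$
Thus
$$
U_1-U_0=\alpha+\delta_d-G(R\setminus D). \tag{6.2}
$$

**The first block.** With probability $1-o(1)$, the first set $D$ has size at most $2\alpha^3m$, so $G(D)\le2\alpha^3$. If buyer 2 takes no item of $D$, then she takes every unsold $j\notin D$ with $\delta_j>0$. If she takes an item of $D$, then (6.2) gives $G(R\setminus D)\le\alpha+\alpha^3$. In both cases,
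$$
G(R_1)\le\alpha+3\alpha^3. \tag{6.3}
$$
Condition on a first block that satisfies (6.3).

**The second block.** Buyer 1 takes every marked item with $\delta_j>0$. The marked items contribute to $G(R_1)$ an amount with mean $\alpha G(R_1)$ and variance at most $1/m$. By Chebyshev's inequality, with probability $1-o(1)$ she leaves a set $R$ with
$$
G(R)\le(1-\alpha)(\alpha+3\alpha^3)+\alpha^3<\alpha. \tag{6.4}
$$
The bound (6.4) persists, because the unsold set only shrinks.

**Sales after the first block.** Partition $R_1$ into three classes.

- *Items with $\delta_j\ge1/m$.* Each contributes $1/m$ to $G(R_1)$. By (6.3), there are at most $2\alpha m$ of them.
- *Items with $\delta_j<0$.* These are bought only as the single item of $D$ taken by buyer 2.
- *The set $Z$ of items with $0\le\delta_j<1/m$.* Buyer 1 takes such an item only if it is marked, because $1/m\le\alpha^3$.

If $|Z|<\alpha m$, then at most $3\alpha m+k$ items are sold after the first block, and we are done.

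Otherwise, let $Z'$ consist of the items of $Z$ that are not marked in any of blocks $2,\dots,k$. An item is marked in one of these blocks with probability at most $k\alpha=0.01$. So, with probability $1-o(1)$, we have $|Z'|\ge0.9|Z|$, and each set $D$ drawn in these blocks contains at least $k$ items of $Z'$.

We claim that in each of blocks $2,\dots,k$, buyer 2 takes one item of $D$, and apart from it only items with $\delta_j\ge1/m$. By induction, fewer than $k$ items of $Z'$ have been sold when she arrives. Hence $D$ contains an unsold item of $Z'$, and so $\delta_d\ge0$. By (6.2) and (6.4), $U_1>U_0$, which proves the claim.

In total, at most $2\alpha m+0.1|Z|+k$ items are sold after the first block. Since $|Z|\le|R_1|$, the lemma follows. ∎

*Proof of Theorem 6.1.* Buyer 1 values a bundle at most at its size, and buyer 2 at most at its size plus $\alpha$. The welfare of the quiet run is therefore at most $m-|R_k|+1$.

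Couple the real execution with the quiet run until buyer 3 is first active. This happens in block $b$ with probability at most $\alpha^3$, independently of the quiet run. From that point on, the additional welfare is at most $\alpha^{-2}|R_b|\le\alpha^{-2}|R_1|$. Hence
$$
\mathbb E[ALG]\le m+1-\mathbb E|R_k|+k\alpha\,\mathbb E|R_1| .
$$
Lemma 6.2 gives $0.9\,\mathbb E|R_1|\le\mathbb E|R_k|+3\alpha m+o(m)$. Since $k\alpha=0.01$,
$$
\mathbb E[ALG]\le m+1-\mathbb E|R_k|+\frac{\mathbb E|R_k|+3\alpha m}{90}+o(m)\le\Big(1+\frac\alpha{30}+o(1)\Big)m .
$$
By (6.1), for large $m$ this is at most $(1-\alpha/2)\,\mathbb E[OPT]$, as required. The matching $O(\frac1\epsilon)$ upper bound is from [BCD+24]. ∎

The bound holds for each price vector. It therefore also holds when the prices are drawn at random before the first arrival.

## 7 Conclusion

We determined the competition complexity of submodular and XOS auctions. It is $\Theta(\log\min\{m,\frac1\epsilon\}+\log\log\frac1\epsilon)$ for online algorithms and $\Theta(\frac1\epsilon)$ for static prices. Both single-item rates survive in part: the doubly exponential rate after $\Theta(\log m)$ blocks, and the exponential rate of static prices for gross substitutes.

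The main remaining question is the rate of general online algorithms for gross substitutes with unrestricted $m$. It lies between roughly $\sqrt{\log\frac1\epsilon}$ and $\log\frac1\epsilon$.

## A Proof of Theorem 4.3

Fix $k$ and let $c=2k$. The items are the strings in $[c]^k$, so $m=c^k$. Buyer $s\in[k]$ draws $t_s\in[c]$ uniformly and has valuation
$$
v_s(S)=\min\Big\{\big|\{x\in S:x_s\ne t_s\}\big|,\ (c-1)c^{k-s}\Big\}.
$$
Buyer $k+1$ has valuation $\min\{|S|,1\}$. Each of these is the rank function of a uniform matroid, possibly with loops. We index the buyers backwards, so that each block arrives in the order $k+1,k,\dots,1$.

The prophet gives buyer $s$ the strings that first differ from $(t_1,\dots,t_k)$ in coordinate $s$. There are exactly $(c-1)c^{k-s}$ of them. The one remaining string goes to buyer $k+1$. Thus $OPT=m$.

Consider any online algorithm. In each allocated bundle $S$, designate $v_s(S)$ items that the buyer values as *used*. Then $ALG$ is the number of used items.

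We show by induction that the following holds after block $b$ with probability at least $c^{-(1+\dots+b)}$. There is a prefix $(u_1,\dots,u_b)$ such that, in the set $U_b$ of strings with this prefix, at least a $1-b/c$ fraction is unused. This is trivial for $b=0$.

Assume that it holds after block $b-1$. In block $b$, the buyers $s>b$ arrive first. The number of items that they use is at most
$$
1+\sum_{s=b+1}^k(c-1)c^{k-s}=c^{k-b}=\frac{|U_{b-1}|}c .
$$
So at least a $1-b/c$ fraction of $U_{b-1}$ is still unused. By averaging, the same is true of $U_b$ for some choice of $u_b$, which is determined before buyer $b$ arrives. With probability $c^{-b}$, the remaining buyers draw $t_s=u_s$ for all $s\le b$. In that case none of them values any item of $U_b$, and the induction step is complete.

The set $U_k$ is a single item, and $1-k/c>0$. So some item is unused with probability at least $c^{-k(k+1)/2}$. Dividing by $m=c^k$, the relative loss is at least $(2k)^{-k(k+3)/2}$. For this to be at most $\epsilon$, we need $k^2\log(2k)=\Omega(\log\frac1\epsilon)$, which proves the theorem. ∎

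## B Proof of Lemma 5.2

We first prove the lemma with slightly perturbed prices and then remove the perturbation.

**Perturbed choices.** Fix $\eta>0$. Let each arrival choose optimally at prices $p+\xi$, where $\xi$ is drawn independently and uniformly from $[0,\eta]^m$. Almost surely, no two bundles have equal utility. This defines a random choice function $C_i$ for each buyer $i$.

Removing an item has the same effect as raising its price above $v_i([m])$. By the gross substitutes property, $C_i$ is therefore substitutable.

For each $p$ and almost every $(v_i,\xi)$, the ranking of the bundles is constant in a neighborhood of $p$. By dominated convergence, the law of $C_i$ is continuous in $p$. Each $s_j(k)$ is a polynomial in the finitely many probabilities $\Pr[C_i=C]$, so it is continuous in $p$ as well.

**A fixed point.** Choose $P>0$ such that, with probability greater than $1/2$, all $nk$ arrivals have $v([m])<P$. Then $p_j=P$ implies $s_j(k)>1/2\ge\epsilon$. Consider the continuous map from $[0,P]^m$ to itself given by
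$$
p_j\ \longmapsto\ \min\Big\{P,\ \max\big\{0,\ p_j+\epsilon-s_j(k)\big\}\Big\}.
$$
By Brouwer's theorem, it has a fixed point $p^\eta$. No coordinate of $p^\eta$ equals $P$, since the map would decrease it. If $0<p^\eta_j<P$, then $s_j(k)=\epsilon$. If $p^\eta_j=0$, then $s_j(k)\ge\epsilon$.

**Removing the perturbation.** The law of $v_i$ is fixed and $C_i$ takes finitely many values, so the laws of $(v_i,C_i)$ form a tight family. Take a sequence $\eta\to0$ along which $p^\eta$ converges to some $p$ and these laws converge weakly for every $i$.

Fix $\zeta>0$. Consider the pairs $(v,C)$ in which $C$ is substitutable and, for every $R$, the utility of $C(R)$ at prices $p$ is within $\zeta$ of the best available in $R$. This set is closed, and it has probability one for all sufficiently small $\eta$ in the sequence. It therefore has probability one in the limit. Since $\zeta$ is arbitrary, property 1 follows.

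The probabilities $\Pr[C_i=C]$ converge, and hence so does each $s_j(k)$. Thus $s_j(k)\ge\epsilon$ in the limit. If $p_j>0$, then eventually $p_j^\eta>0$, so $s_j(k)=\epsilon$. This proves property 2. ∎
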